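\documentclass[12pt,a4paper]{amsart}

\usepackage{amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\kk{\Bbbk}
\def\oM{\overline{M}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{exm}[theorem]{Example}

\title[The integral Halperin--Lemaire theorem]{Whitehead products with the top cell and the integral Halperin--Lemaire theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

A simply connected closed $n$-manifold $M$, or more generally a simply connected Poincar\'e complex, is obtained from a complex $\oM$ of smaller dimension by attaching one $n$-cell. The attaching map $\omega\in\pi_{n-1}(\oM)$ generalizes the higher Whitehead product. Indeed, when $M$ is a product of spheres, $\oM$ is the polyhedral product over the boundary of a simplex and $\omega$ is the higher Whitehead product of the factors. The top cell is called \emph{inert} over a ring $\kk$ if the map $H_*(\Omega\oM;\kk)\to H_*(\Omega M;\kk)$ is surjective, so that attaching the cell creates no new loop homology.

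Our subject is the inertness of the top cell at all primes. Halperin and Lemaire~\cite{HL} proved in 1987 that the top cell is inert over $\Q$ unless the algebra $H^*(M;\Q)$ is generated by one element (see also~\cite[\S 38]{FHT}). Their theorem is a topological counterpart of a result of Levin and Avramov~\cite{LA} on Gorenstein rings. F\'elix and Tanr\'e~\cite{FTa} extended it to characteristics that are large in terms of $M$. Integral results have been obtained for special classes of complexes, for example when $\oM$ is a suitable co-$H$-space or when $M$ can be compared with a product of two spheres; see the papers of Beben, Theriault~\cite{BT}, Beben, Wu~\cite{BW}, Theriault~\cite{Th}, Stanton, Theriault~\cite{ST} and Huang~\cite{Hu}. Recently Basu, Chenery, Huang, Stanton and Theriault~\cite{BCHST} proved inertness results after localization away from a finite set of primes. To our knowledge, it has remained open whether the Halperin--Lemaire theorem holds in every characteristic, and whether it holds over $\Z$.

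We answer both questions affirmatively, with no assumption on the dimension, the torsion or the cell structure. Over an arbitrary field $\kk$, the top cell is inert if and only if $H^*(M;\kk)$ is not generated by one element (see Theorem~\ref{field}). Over the integers the original rational hypothesis is already enough: the map $H_*(\Omega\oM;\Z)\to H_*(\Omega M;\Z)$ is a split surjection if and only if $H^*(M;\Q)$ is not generated by one element (see Theorem~\ref{integral}). As applications we obtain nonzero iterated Whitehead products in $\pi_*(\oM)$, and formulae for the loop homology of connected sums and configuration spaces over any field.

One step of the proof has an analogue in Abramyan's work on moment-angle complexes~\cite[Lemma~4.1]{Ab}. There, each new bracket in a nested Whitehead product multiplies the Hurewicz image by one more factor, and this shows that the products are independent. A similar formula holds for $\omega$. On the leading term of a Hurewicz image, taking the Whitehead product of $\omega$ with a class $b$ is multiplication by $b$ in $H_*(\Omega M)$ (see \S\ref{hurewicz}). Poincar\'e duality extends this operation to a derivation of the whole chain algebra of $\Omega\oM$ (see \S\ref{algebraic}), and these derivations annihilate the first obstruction to inertness. A nonzero obstruction therefore produces a class in $H_*(\Omega M)$ with a very large annihilator. We show in \S\ref{annih} that there is no such class.

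One may ask for more, namely for a right homotopy inverse of $\Omega\oM\to\Omega M$; this is what inertness means in several of the recent papers above. For completeness we prove that such an inverse exists at almost all primes (see \S\ref{large}). On the other hand, for every prime $p$ we give a manifold which satisfies our hypothesis and has no such inverse at $p$, even stably (see \S\ref{non}). So the integral theorem cannot be lifted from homology to spaces.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a simply connected finite complex satisfying integral Poincar\'e duality in dimension $n\ge4$; in smaller dimensions there are only spheres. Since $H_{n-1}(M)=0$ and $H_{n-2}(M)$ is free, we may assume that $M=\oM\cup_\omega e^n$, where $\oM$ is simply connected and $\dim\oM\le n-2$. If $M$ is a closed manifold, we take for $\oM$ a complex homotopy equivalent to $M\setminus pt$.

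All algebras are graded, connected and of finite type, and all elements are homogeneous. An algebra is \emph{monogenic} if it is generated by one element. Commutators and derivations are graded. For an algebra $H$ over a field $\kk$ and a variable $w$ we write the free product as
\[
H*\kk[w]=\bigoplus_{j\ge0}(Hw)^jH,\qquad (Hw)^jH\cong H^{\otimes(j+1)}.
\]

For $\alpha\in\pi_q(X)$ let $h(\alpha)\in H_{q-1}(\Omega X)$ be the Hurewicz image of the adjoint of $\alpha$. It is a primitive element, and Samelson's formula says that $h([\alpha,\beta])=\pm[h(\alpha),h(\beta)]$.

\begin{construction}[\cite{AH}, \cite{BL}]\label{model}
Let $p$ be a prime or zero. Put $\Lambda=\Z_{(p)}$ and let $\F_p$ be its residue field; for $p=0$ both are $\Q$. The Adams--Hilton model of $\oM$ is a differential graded algebra $A=(T(V),d)$ quasi-isomorphic to $C_*(\Omega\oM;\Lambda)$. Here $V$ is a free $\Lambda$-module with a finite basis $v_1,v_2,\dots$ in degrees between $1$ and $n-3$. If the linear part of some $dv_i$ is nonzero modulo $p$, we factor out $v_i$ and $dv_i$ and get a smaller model. So we may assume that the linear part of $d$ vanishes modulo $p$. Then $V\otimes\F_p\cong\widetilde H_{*+1}(\oM;\F_p)$.

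Let $w\in A_{n-2}$ be a cycle representing $h(\omega)$. Then
\[
R=T(V\oplus\Lambda e),\qquad de=w,
\]
is a model of $C_*(\Omega M;\Lambda)$, and the inclusion $A\subset R$ models $\Omega\oM\to\Omega M$. Modulo $p$, the quadratic part of the differential of $R$ is dual, up to signs, to the cup product. Hence Poincar\'e duality gives
\begin{equation}\label{quad}
w=\sum_{i,j}g_{ij}v_iv_j+(\text{longer words}),\qquad (g_{ij})\text{ invertible over }\Lambda.
\end{equation}
If $H^*(M;\F_p)$ or $H^*(M;\Q)$ is not monogenic, then $\operatorname{rank}V\ge2$.
\end{construction}

We need two classical results.

\begin{theorem}[{\cite[Theorem 4.4]{MM}}]\label{free}
A connected Hopf algebra over a field is a free module over each of its Hopf subalgebras.
\end{theorem}

\begin{theorem}[\cite{Mc}]\label{mccleary}
Let $X$ be a simply connected finite complex and $p$ a prime. If $H^*(X;\F_p)$ is not monogenic, then the numbers $\dim H_i(\Omega X;\F_p)$ are unbounded.
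\end{theorem}

Let $p$ be a prime and let $X$ be a nonnegatively graded complex of finitely generated free $\Z_{(p)}$-modules. We denote the pages of its Bockstein spectral sequence by
\[
X^{(0)}=X\otimes\F_p,\qquad X^{(r+1)}=H(X^{(r)}).
\]
An element of $X^{(r)}$ is represented by a chain $x$ with $dx=p^ry$, and its differential is the class of $y$. In each degree the pages stabilize to $X^{(\infty)}=(H(X)/\text{torsion})\otimes\F_p$. A chain map $X\otimes Y\to Z$ induces chain maps $X^{(r)}\otimes Y^{(r)}\to Z^{(r)}$, each obtained from the previous one by passing to homology. For $r\ge1$ the algebras $R^{(r)}$ form the Bockstein spectral sequence of $\Omega M$, so they are Hopf algebras. See~\cite{Br} for these facts. We use the notation $X^{(0)}$ and $X^{(1)}$ also for $p=0$.

\begin{lemma}\label{split}
If a chain map $f\colon X\to Y$ induces surjections $X^{(r)}\to Y^{(r)}$ for all $r\ge1$, then $H(X)\to H(Y)$ is a split surjection.
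\end{lemma}

\begin{proof}
Up to homotopy, $Y$ is a direct sum of complexes with one generator $z$, and complexes with two generators $x,y$ and $dx=p^ry$, $r\ge1$. For each $z$ choose a cycle of $X$ whose image equals $z$ in $Y^{(\infty)}$. For each pair $x,y$ choose $x',y'\in X$ such that $dx'=p^ry'$ and the image of $x'$ equals $x$ in $Y^{(r)}$. These choices define a chain map $s\colon Y\to X$.

The map $fs$ is the identity on $Y^{(\infty)}$. It is also the identity on the acyclic subcomplex of $Y^{(r)}$ spanned by the pairs with $dx=p^ry$, and the quotient by this subcomplex is $Y^{(r+1)}$. Descending induction on $r$ in each degree shows that $fs$ is an isomorphism on $Y^{(1)}$. Hence it is an isomorphism on $H(Y)$.
\end{proof}

\section{Algebraic constructions}\label{algebraic}

\begin{defn}
Let $B$ be an algebra over a field $\kk$, let $w\in B$ have positive degree, and let $I=(w)$ be the two-sided ideal it generates. The element $w$ is \emph{strongly free} if the natural surjection
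\[
(B/I)*\kk[w]\longrightarrow\bigoplus_{j\ge0}I^j/I^{j+1}
\]
is an isomorphism.
\end{defn}

This notion and the leading monomial argument in the next lemma are due to Anick~\cite{An}.

\begin{lemma}\label{strong}
Assume that $\operatorname{rank}V\ge2$ in Construction~\ref{model}. Then $w$ is strongly free in $A^{(0)}$, and the map $R^{(0)}\to A^{(0)}/(w)$ sending $e$ to zero is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We may extend scalars to an algebraically closed field. Choose the basis so that $v_1$ has maximal degree and $g_{11}=0$. The second condition is automatic unless $2|v_1|=n-2$. In that case $V$ is concentrated in one degree by~\eqref{quad}, and we use an isotropic vector of the bilinear form $(g_{ij})$.

By~\eqref{quad}, the least degree of a generator is $n-2-|v_1|$. So the terms of $w$ beginning with $v_1$ add up to $v_1\sum_jg_{1j}v_j\ne0$. Order the words of each degree lexicographically, with $v_1$ the largest letter. The largest word in $w$ is then $v_1v_l$ for some $l\ne1$.

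Let $N$ be the span of the words not containing $v_1v_l$. Two occurrences of $v_1v_l$ cannot overlap, so every word is uniquely of the form $\nu_0(v_1v_l)\nu_1\cdots(v_1v_l)\nu_j$ with words $\nu_i\in N$. Comparing largest words, we see that the products $\nu_0w\nu_1\cdots w\nu_j$ form a basis of $A^{(0)}$. It follows that $I^j=\bigoplus_{i\ge j}(Nw)^iN$, and so $w$ is strongly free.

In the same way $R^{(0)}=\bigoplus_j(N\otimes W)^{\otimes j}\otimes N$, where $W$ has basis $w,e$. The differential is $d'+d''$, where $d'$ sends $e$ to $w$ and vanishes on $A^{(0)}$, while $d''$ preserves the number of letters $e$. Since $(W,d')$ is acyclic, $H(R^{(0)},d')=N=A^{(0)}/(w)$. The spectral sequence of this bicomplex gives the second claim.
\end{proof}

Next we extend the operation $w\mapsto[w,b]$, with a twist on one side, to a derivation.

\begin{defn}\label{bracket}
Let $w$ be a cycle in a differential graded algebra $B$, and put $I=(w)$. A \emph{bracket structure} for $w$ consists of chain maps of degree zero
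\[
\sigma\colon B\to B,\qquad\theta\colon B\otimes B\to B,\quad b\otimes x\mapsto\theta_b(x),
\]
with the following properties:
\begin{itemize}
\item[(a)] $\theta_b$ is a derivation of degree $|b|$;
\item[(b)] $\theta_b(w)=(-1)^{|b||w|}wb-\sigma(b)w$;
\item[(c)] $\sigma(I)\subset I$, $\theta_b(B)\subset I$ for all $b$, and $\theta_b(B)\subset I^j$ for $b\in I^j$.
\end{itemize}
\end{defn}

The construction below is modelled on the double bracket with moment map $w$ in the sense of Van den Bergh~\cite{VdB}. It uses only~\eqref{quad}. No normal form of $w$ is needed, and therefore no denominators appear.

\begin{prop}\label{exist}
The cycle $w\in A$ of Construction~\ref{model} has a bracket structure.
\end{prop}

\begin{proof}
Let $AtA$ be the free $A$-bimodule on a cycle $t$ of degree $|w|$. For words $x,y$ and an index $i$, let $\Theta_{i,x,y}\colon A\to AtA$ be the derivation which sends $v_i$ to $xty$ and the other generators to zero. These form a basis of the module of derivations $A\to AtA$. By~\eqref{quad},
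\[
\Theta_{i,x,y}(w)=xty\,v_i^*+\cdots,\qquad v_i^*=\sum_jg_{ij}v_j.
\]
Each omitted word is either longer than the displayed ones, or has the same length and fewer letters to the right of $t$. The elements $xty\,v_i^*$ and $xt$ form a basis of $AtA$, because $(g_{ij})$ is invertible. Each degree contains finitely many words, so the elements $\Theta_{i,x,y}(w)$ and $xt$ also form a basis. Thus for every $b\in A$ there are a unique derivation $\Theta_b\colon A\to AtA$ and a unique element $\sigma(b)\in A$ such that
\begin{equation}\label{define}
(-1)^{|b||w|}\,tb=\Theta_b(w)+\sigma(b)t.
\end{equation}
Applying $d$ and using uniqueness, we get $[d,\Theta_b]=\Theta_{db}$ and $d\sigma(b)=\sigma(db)$. Define $\theta_b$ by substituting $w$ for $t$ in the values of $\Theta_b$. Then $\sigma$ and $\theta$ are chain maps, (a) and (b) hold, and $\theta_b(A)\subset I$.

For $z\in AtA$ let $\varphi_z$ be the graded bimodule endomorphism of $AtA$ with $\varphi_z(t)=z$. Its composite with a derivation is a derivation. Apply $\varphi_{tb}$ to equation~\eqref{define} for $c$, and apply $\varphi_{\sigma(c)t}$ to equation~\eqref{define} for $b$. We obtain
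\[
\pm tbc=\varphi_{tb}\Theta_c(w)\pm\sigma(c)tb,\qquad
\pm\sigma(c)tb=\varphi_{\sigma(c)t}\Theta_b(w)\pm\sigma(b)\sigma(c)t.
\]
By uniqueness,
\begin{equation}\label{product}
\sigma(bc)=\pm\sigma(b)\sigma(c),\qquad\Theta_{bc}=\pm\varphi_{tb}\Theta_c\pm\varphi_{\sigma(c)t}\Theta_b.
\end{equation}
For $b=w$, equation~\eqref{define} is solved by the inner derivation $x\mapsto(-1)^{|w|}[t,x]$ and $\sigma(w)=w$. Together with~\eqref{product} this gives $\sigma(I)\subset I$.

Finally, put $F^j=\sum_{k+l=j}I^k\,t\,I^l$, where $I^0=A$. We claim that $\Theta_a(A)\subset F^{j-1}$ for $a\in I^j$. This is trivial for $j=1$. For $j>1$ it is enough to take $a=bc$ with $b\in I^{j-1}$ and $c\in I$. The map $\varphi_{tb}$ takes values in $F^{j-1}$, and $\varphi_{\sigma(c)t}$ takes $F^{j-2}$ to $F^{j-1}$. So the claim follows from~\eqref{product} by induction. Substituting $w$ for $t$, we get $\theta_a(A)\subset I^j$.
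\end{proof}

\section{Hurewicz images and leading terms}\label{hurewicz}

The Hurewicz image of a nested Whitehead product $[\dots[[\omega,\alpha_1],\alpha_2],\dots,\alpha_l]$ is a nested commutator. In a free product $H*\kk[w]$ such a commutator has the form
\begin{equation}\label{nested}
[\dots[[w,a_1],a_2],\dots,a_l]=w\,a_1a_2\cdots a_l+\cdots,
\end{equation}
where the omitted terms have smaller degree to the right of $w$. This is the analogue of the product formula of~\cite[Lemma~4.1]{Ab}. We need a version for elements containing $w$ several times.

Let $\xi\in(Hw)^jH$ be nonzero, with $j\ge1$. Decompose $\xi$ according to the degree of the last tensor factor, and let $s$ be the largest degree that occurs. We call the corresponding component the \emph{leading term} of $\xi$. It can be written as $\sum_k\eta_kx_k$, where the $\eta_k\in(Hw)^j$ are linearly independent and the $x_k\in H_s$ are nonzero.

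\begin{lemma}\label{leading}
Let $b,b'\in H_i$ with $i>0$. Let $\vartheta$ be the derivation of $H*\kk[w]$ which vanishes on $H$ and sends $w$ to $\pm wb-b'w$. If $\vartheta(\xi)=0$, then $bx_k=0$ for all $k$.
\end{lemma}

\begin{proof}
The degree of the last factor changes only when the last letter $w$ is replaced by $wb$, and then it grows by $i$. Hence the component of $\vartheta(\xi)$ whose last factor has degree $s+i$ equals $\pm\sum_k\eta_k\,bx_k$.
\end{proof}

\begin{defn}
An algebra $H$ is \emph{$c$-faithful} if for every nonzero $x\in H$ there is $b\in H$ with $0<|b|\le|x|+c$ and $bx\ne0$.
\end{defn}

\begin{theorem}\label{degenerate}
Let $B$ be a differential graded algebra over a field. Let $w\in B$ be a strongly free cycle with a bracket structure, and assume that $H=H(B/(w))$ is $|w|$-faithful. Then the class of $w$ is strongly free in $H(B)$, and the natural map $H(B)/(w)\to H$ is an isomorphism. The maps induced by $\sigma$ and $\theta$ on $H(B)$ again satisfy conditions \textup{(a)--(c)}.
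\end{theorem}

\begin{proof}
Filter $B$ by the powers of $I=(w)$. The filtration is finite in each degree and gives a multiplicative spectral sequence converging to $H(B)$, in which $d_j$ raises the filtration by $j$. Since $w$ is strongly free,
\[
E_1=H*\kk[w],\qquad E_1^j=(Hw)^jH.
\]
We show that the spectral sequence degenerates.

Assume the contrary, and let $d_j$, $j\ge1$, be the first nonzero differential. It is a derivation of $E_j=E_1$ with $d_jw=0$, so it is nonzero on $H$. Choose $a\in H$ of the least degree $D$ such that $\xi=d_ja\ne0$. Let $b\in H$ be any element with $0<|b|<D$. Then $d_jb=0$, so there are representatives $\tilde a,\tilde b\in B$ with
\[
d\tilde a\in I^j,\qquad d\tilde b\in I^{j+1},
\]
and $d\tilde a$ represents $\xi$.

The derivation $\theta_{\tilde b}$ takes values in $I$, so it preserves every power of $I$. By (b), it induces on the associated graded algebra the derivation that vanishes on $B/I$ and sends $w$ to $\pm w\tilde b-\sigma(\tilde b)w$. The elements $\tilde b$ and $\sigma(\tilde b)$ are cycles in $B/I$. So we get a derivation $\vartheta$ of $E_1$ as in Lemma~\ref{leading}, with $b'=\sigma(b)$.

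Consider $y=\theta_{\tilde b}(\tilde a)\in I$. We have
\[
dy=\theta_{d\tilde b}(\tilde a)\pm\theta_{\tilde b}(d\tilde a).
\]
The first summand lies in $I^{j+1}$ by (c). Hence $dy$ lies in $I^j$ and represents $\pm\vartheta(\xi)\in E_1^j$. If $j=1$, this class is zero, because $dy$ is a boundary in $I/I^2$. If $j>1$, it is the value of $d_{j-1}$ on the class of $y$ in $E^1_{j-1}$, and it is zero by the choice of $j$. Thus $\vartheta(\xi)=0$.

Let $x=x_1$ be taken from the leading term of $\xi$; it does not depend on $b$. By Lemma~\ref{leading}, $bx=0$ for all $b$ with $0<|b|<D$. But $|x|+|w|\le|\xi|=D-1$. This contradicts the assumption that $H$ is $|w|$-faithful.

So the spectral sequence degenerates. Let $F^j\subset H(B)$ be the image of $H(I^j)$. The associated graded algebra of this filtration is $H*\kk[w]$, whence $F^j=(w)^j+F^{j+1}$. The filtration is finite in each degree, so $F^j=(w)^j$. This proves the first two claims. Conditions (a) and (b) pass to homology directly, and (c) follows from $F^j=(w)^j$.
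\end{proof}

\section{Annihilators in loop homology}\label{annih}

In this section we check the faithfulness assumption of Theorem~\ref{degenerate}. The first lemma is a graded form of the standard argument with integrals in Hopf algebras.

\begin{lemma}\label{gap}
Let $H$ be a Hopf algebra over a field which is not $c$-faithful. Then there is $\tau\ge0$ such that $\dim H_\tau=1$ and $H_i=0$ for $\tau<i\le\tau+c$.
\end{lemma}

\begin{proof}
Let $x\in H_s$ be a nonzero element with $bx=0$ whenever $0<|b|\le s+c$. The subalgebra $G$ generated by $H_{\le s+c}$ is a Hopf subalgebra, and $G_{>0}\,x=0$. By Theorem~\ref{free}, $H$ is a free left $G$-module. Taking a nonzero coordinate of $x$, we find a nonzero $y\in G_\tau$ with $\tau\le s$ and $G_{>0}\,y=0$.

Let $S$ be the antipode. For $b\in G$ with $\Delta b=\sum b'\otimes b''$ we have $1\otimes b=\sum(Sb'\otimes1)\Delta b''$. Multiplying by $\Delta y$ on the right, we get
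\[
(1\otimes b)\Delta y=\sum(Sb'\otimes1)\Delta(b''y)=(Sb\otimes1)\Delta y.
\]
Compare the components in $G_\tau\otimes G_{|b|}$. On the left we have $\pm y\otimes b$. On the right we have zero if $|b|>\tau$, and $Sb\otimes y$ if $|b|=\tau$. Hence $G_{>\tau}=0$, and $G_\tau$ is spanned by $y$. It remains to note that $H_i=G_i$ for $i\le s+c$.
\end{proof}

\begin{lemma}\label{modp}
Let $p$ be a prime. If $H^*(M;\F_p)$ is not monogenic, then $H_*(\Omega M;\F_p)$ is $(n-2)$-faithful.
\end{lemma}

\begin{proof}
Put $L=R^{(0)}$ and $H=H(L)=H_*(\Omega M;\F_p)$. Suppose that $H$ is not $(n-2)$-faithful. Take $\tau$ from Lemma~\ref{gap} and put $D=\tau+n-1$. The differential ideal $J=L_{>\tau}\oplus dL_{\tau+1}$ satisfies
\[
H(L/J)=H_{\le\tau},\qquad H(J)=H_{\ge D}.
\]
For a differential $L$-module $X$ write $T(X)=\operatorname{Tor}^L(\F_p,X)$. Since $T(\F_p)=H_*(M;\F_p)$, there is a spectral sequence from $H_*(M;\F_p)\otimes H(X)$ to $T(X)$. It shows that $T_i(J)=0$ for $i<D$. It also shows that $T_i(L/J)$ vanishes for $i>n+\tau=D+1$ and is one-dimensional for $i=D+1$.

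As $T(L)=\F_p$, we have $T_i(J)\cong T_{i+1}(L/J)$ for $i>0$. So $T(J)$ is one-dimensional and lies in degree $D$. The minimal semifree resolution of $J$ therefore has a single generator, of degree $D$. Hence $H_{i+D}\cong H_i$ for all $i\ge0$, which contradicts Theorem~\ref{mccleary}.
\end{proof}

\begin{lemma}\label{rational}
Assume that $H^*(M;\Q)$ is not monogenic. Then $\pi_q(M)\otimes\Q\ne0$ for some odd $q<n$. The algebra $H_*(\Omega M;\Q)$ is $(n-2)$-faithful, and so is $R^{(r)}$ for every prime $p$ and every $r\ge1$.
\end{lemma}

\begin{proof}
Suppose that there is no such $q$. Then the generators of the Sullivan minimal model of $M$ in degrees less than $n$ are even, and so they are cocycles. Let $P$ be the polynomial algebra on them. We have $H^i(M;\Q)=P^i$ for $i<n$, and $P^n\subset H^n(M;\Q)$. If $P$ has at most one generator, then $H^*(M;\Q)$ is monogenic by Poincar\'e duality. So $P$ has two distinct generators $x,y$, say with $|x|\le|y|$. By duality there is exactly one monomial $\mu$ of degree $n$, and every monomial of degree at most $n$ divides it. In particular $y$ divides $\mu$. But then $\mu x/y$ has degree at most $n$ and does not divide $\mu$, a contradiction.

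The algebra $H_*(\Omega M;\Q)$ is the enveloping algebra of $\pi_*(\Omega M)\otimes\Q$~\cite{MM}. So it is nonzero in all degrees divisible by the even number $q-1\le n-2$. The same holds for $R^{(r)}$, since $\dim R^{(r)}_i\ge\dim H_i(\Omega M;\Q)$. None of these Hopf algebras vanishes in $n-2$ consecutive positive degrees, and Lemma~\ref{gap} applies.
\end{proof}

\section{Inertness of the top cell}\label{main}

Write $P_X=\sum_i\dim H_i(\Omega X;\kk)\,z^i$ for the Poincar\'e series of $\Omega X$.

\begin{theorem}\label{field}
Let $M=\oM\cup_\omega e^n$ be a simply connected Poincar\'e complex and $\kk$ any field. The map $H_*(\Omega\oM;\kk)\to H_*(\Omega M;\kk)$ is surjective if and only if $H^*(M;\kk)$ is not monogenic. In this case $h(\omega)$ is strongly free, and
\[
H_*(\Omega M;\kk)\cong H_*(\Omega\oM;\kk)\big/\big(h(\omega)\big),\qquad
\frac1{P_M}=\frac1{P_{\oM}}+z^{n-2}.
\]
\end{theorem}

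\begin{proof}
We may assume that $\kk=\F_p$, where $p$ is a prime or zero. Suppose that $H^*(M;\kk)$ is not monogenic, and take $B=A^{(0)}$. By Lemma~\ref{strong}, the cycle $w$ is strongly free and $H(B/(w))=H_*(\Omega M;\kk)$. This algebra is $(n-2)$-faithful by Lemma~\ref{modp} or Lemma~\ref{rational}. Proposition~\ref{exist} supplies a bracket structure. Now Theorem~\ref{degenerate} gives the isomorphism and the strong freeness of $h(\omega)$. The latter implies $P_{\oM}=\sum_jz^{j(n-2)}P_M^{j+1}$, which is the stated formula.

Conversely, let $H^*(M;\kk)=\kk[x]/(x^{l+1})$ with $|x|=m$ and $n=lm$. Then $H^*(\oM;\kk)=\kk[x]/(x^l)$. If $l=1$, then $\Omega\oM$ is acyclic over $\kk$ and $\Omega M$ is not. Let $l\ge2$. By the Eilenberg--Moore spectral sequence, the homology of $\Omega M$ and of $\Omega\oM$ is concentrated in the degrees
\[
j(n+m-2)+\varepsilon(m-1)\quad\text{and}\quad j(n-2)+\varepsilon(m-1)
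\]
respectively, where $j\ge0$ and $\varepsilon\in\{0,1\}$. In the Serre spectral sequence of the path fibration of $M$, the nonzero group $E^2_{n,m-1}$ must support a differential. This forces $H_{n+m-2}(\Omega M;\kk)\ne0$. If $l\ge3$, then $H_{n+m-2}(\Omega\oM;\kk)=0$. If $l=2$, then $H_*(\Omega\oM;\kk)$ is generated by one class of degree $m-1$, whose square maps to zero. In both cases the map is not surjective.
\end{proof}

\begin{theorem}\label{integral}
For a simply connected Poincar\'e complex $M$ the following are equivalent:
\begin{itemize}
\item[(i)] the algebra $H^*(M;\Q)$ is not monogenic;
\item[(ii)] the map $H_*(\Omega\oM;\Z)\to H_*(\Omega M;\Z)$ is surjective;
\item[(iii)] this map is a split surjection of graded abelian groups.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{field} for $\kk=\Q$. Assume (i) and fix a prime $p$. The maps $\sigma$ and $\theta$ of Proposition~\ref{exist} are chain maps over $\Z_{(p)}$, so they induce chain maps on every page $A^{(r)}$. We prove the following statement by induction on $r\ge0$.
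\begin{itemize}
\item[$(*)_r$] The cycle $w$ is strongly free in $A^{(r)}$, and $\sigma,\theta$ form a bracket structure for it. There is an isomorphism of algebras $H(A^{(r)}/(w))\cong R^{(r+1)}$ compatible with the maps from $A^{(r+1)}$.
\end{itemize}

Statement $(*)_0$ follows from Lemma~\ref{strong} and Proposition~\ref{exist}. Assume $(*)_r$. The algebra $R^{(r+1)}$ is $(n-2)$-faithful by Lemma~\ref{rational}, so Theorem~\ref{degenerate} applies to $B=A^{(r)}$. It shows that $w$ is strongly free in $A^{(r+1)}$, that conditions (a)--(c) hold there, and that the inclusion $A\subset R$ induces an isomorphism
\[
A^{(r+1)}/(w)\xrightarrow{\ \cong\ }R^{(r+1)}.
\]
This isomorphism commutes with the Bockstein differentials. Passing to homology, we obtain $(*)_{r+1}$.

In particular, $A^{(r)}\to R^{(r)}$ is surjective for all $r\ge1$. By Lemma~\ref{split}, the map $H_*(\Omega\oM;\Z_{(p)})\to H_*(\Omega M;\Z_{(p)})$ is a split surjection. A homomorphism of finitely generated abelian groups which is a split surjection at every prime is a split surjection. This proves (iii).
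\end{proof}

\begin{exm}
Let $M$ be the unit tangent bundle of $S^{2k}$, $k\ge2$. Its cohomology modulo $2$ needs two generators, while its rational cohomology is that of a sphere. So the top cell is inert over $\F_2$, but not over $\Z_{(2)}$. Thus inertness modulo $p$ does not imply inertness over $\Z_{(p)}$ in general.
\end{exm}

\begin{cor}
Assume that $H^*(M;\kk)$ is not monogenic, and let $\alpha_1,\dots,\alpha_l\in\pi_*(\oM)$. If the image of $h(\alpha_1)\cdots h(\alpha_l)$ in $H_*(\Omega M;\kk)$ is nonzero, then the Whitehead product $[\dots[[\omega,\alpha_1],\alpha_2],\dots,\alpha_l]$ is nonzero in $\pi_*(\oM)$.
\end{cor}

\begin{proof}
Put $w=h(\omega)$ and $H=H_*(\Omega M;\kk)$. By Theorem~\ref{field} we have $(w)/(w)^2\cong HwH$. The Hurewicz image of the product is nonzero in this quotient by~\eqref{nested}.
\end{proof}

\begin{cor}
Let $M_1,M_2$ be simply connected Poincar\'e complexes of dimension $n$, neither of which has the $\kk$-homology of a sphere. Then
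\[
H_*(\Omega(M_1\#M_2);\kk)\cong\big(H_*(\Omega\oM_1;\kk)*H_*(\Omega\oM_2;\kk)\big)\big/\big(h(\omega_1)+h(\omega_2)\big).
\]
\end{cor}

\begin{proof}
The top cell of $M_1\#M_2$ is attached to $\oM_1\vee\oM_2$ by $\omega_1+\omega_2$, and the loop homology of a wedge is the free product. Each summand contributes an indecomposable cohomology class, so Theorem~\ref{field} applies.
\end{proof}

\begin{cor}[compare~\cite{FTh}]
Let $M$ be a simply connected closed $n$-manifold such that $H^*(M;\kk)$ is not monogenic. Let $F(M,l)$ be the space of ordered configurations of $l$ points in $M$. Then
\[
P_{F(M,l)}=\prod_{j=0}^{l-1}\frac{P_M}{1-jz^{n-2}P_M}.
\]
\end{cor}

\begin{proof}
Let $M_j$ be the complement of $j\ge1$ points in $M$. It is homotopy equivalent to the wedge of $\oM$ and $j-1$ spheres $S^{n-1}$. So $1/P_{M_j}=1/P_M-jz^{n-2}$ by Theorem~\ref{field}.

The fibration $F(M_1,l-1)\to F(M,l)\to M$ of~\cite{FN} has a section over the complement of a disc. By Theorem~\ref{field}, the looped projection is therefore surjective in homology. Hence the multiplicative Serre spectral sequence of the looped fibration degenerates, and $P_{F(M,l)}=P_M\,P_{F(M_1,l-1)}$. For punctured manifolds the corresponding fibrations have sections~\cite{FN}, so $P_{F(M_1,l-1)}=P_{M_1}\cdots P_{M_{l-1}}$.
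\end{proof}

\section{Homotopy sections at large primes}\label{large}

Homotopy sections away from a finite set of primes are the subject of~\cite{BCHST}. For comparison with Theorem~\ref{integral} we include a short proof of the qualitative statement under the same hypothesis. It gives no explicit set of primes, and it is not used elsewhere in the paper. The case of odd $m$ below follows the method of~\cite{BT} and~\cite{Th}.

\begin{prop}\label{almost}
If $H^*(M;\Q)$ is not monogenic, then $\Omega\oM\to\Omega M$ has a $p$-local right homotopy inverse for all but finitely many primes $p$.
\end{prop}

\begin{proof}
We use only that $\pi_q(M)\otimes\Q\ne0$ for some odd $q<n$ (Lemma~\ref{rational}). Fix such a $q$ and induct on $\dim\pi_{<q}(M)\otimes\Q$. Let $m\le q$ be the least positive degree with $H^m(M;\Q)\ne0$. Choose $\alpha\colon S^m\to\oM$ and $x\in H^m(M;\Z)$ with $\langle x,\alpha\rangle\ne0$. If $m=2$, choose them with $\langle x,\alpha\rangle=1$.

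Let $m$ be odd. After replacing $x$ by a multiple, we may assume that it is induced by a map $g\colon M\to S^m$~\cite{Se}. Localize at a prime $p$ such that $g\alpha$ is an equivalence and $H_*(M)$ is free. Then $\oM\simeq C\cup e^{n-m}$, where $C$ is simply connected and $x\cap[M]$ generates $H_{n-m}(M,C)$. For $Y\subset M$ let $E(Y)$ be the homotopy fibre of $g|_Y$.

The Serre spectral sequence for $H_*(E(M),E(C))$ has $E^2=H_*(M,C)\otimes\Z_{(p)}[u]$, where $\Z_{(p)}[u]=H_*(\Omega S^m)$. Its differential is $d^m([M]\otimes u^j)=\pm(x\cap[M])\otimes u^{j+1}$. So $H_*(E(M),E(C))$ has a single free generator, represented by a lift of the cell $e^{n-m}$. Hence the composite
\[
E(C)\cup e^{n-m}\to E(\oM)\to E(M)
\]
is an equivalence, and $E(M)\to M$ factors through $\oM$. It follows that the equivalence $\Omega E(M)\times\Omega S^m\to\Omega M$ factors through $\Omega\oM$.

Let $m$ be even. Some positive multiple of $x$ is the Euler class of an oriented sphere bundle $S^{m-1}\to N\to M$~\cite{GSW}; for $m=2$ we take $x$ itself. Then $N$ is a simply connected Poincar\'e complex of dimension $n+m-1$. The composite of the adjoint of $\alpha$ with the connecting map $\Omega M\to S^{m-1}$ has nonzero degree. So $\Omega N\times S^{m-1}\to\Omega M$ is an equivalence at almost all primes, and the induction hypothesis applies to $N$.

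The complex $N$ is rationally $(m-1)$-connected. By duality, $\overline N$ has no $p$-local cohomology in degrees $\ge n$ for almost all $p$. At these primes $\overline N\to M$ factors through $\oM$, because the pair $(M,\oM)$ is $(n-1)$-connected. Thus at almost all primes both $\Omega N\to\Omega M$ and $S^{m-1}\to\Omega M$ factor through $\Omega\oM$, and so does their product.
\end{proof}

\section{An example without a homotopy section}\label{non}

We finish by showing that any prime can be exceptional in Proposition~\ref{almost}. Let $p$ be a prime, and let $M$ be the total space of the principal $S^3$-bundle over $S^{2p+1}$ classified by an element of order $p$ in $\pi_{2p}(S^3)$. For $p=2$ this is $SU(3)$. The manifold $M$ has the cohomology ring of $S^3\times S^{2p+1}$, so its top cell is inert over $\Z$ by Theorem~\ref{integral}.

\begin{prop}
The map $\Omega\oM\to\Omega M$ has no $p$-local right homotopy inverse, even after any number of suspensions.
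\end{prop}

\begin{proof}
We have $\oM=S^3\cup e^{2p+1}$, so $H_*(\Omega\oM;\F_p)=T(x,y)$ with $|x|=2$ and $|y|=2p$. The two cells are connected by the Steenrod operation $\mathcal P^1$, which is $Sq^2$ for $p=2$. The homology is concentrated in even degrees, so the dual operation $\mathcal P^1_*$ is a derivation. After rescaling, $\mathcal P^1_*y=x$ and $\mathcal P^1_*x=0$.

The reduced coproduct of $y$ lies in $\F_p[x]\otimes\F_p[x]$. It follows that the primitive combinations of $xy$, $yx$ and $x^{p+1}$ are the multiples of $xy-yx$. The class $h(\omega)$ is such a combination, and it is nonzero by~\eqref{quad}. So Theorem~\ref{field} gives $H_*(\Omega M;\F_p)=\F_p[x,y]$. In this algebra $\mathcal P^1_*(y^p)=0$.

Let $\zeta\in T(x,y)$ be any preimage of $y^p$. It is the sum of the word $y^p$ and a combination of words with fewer letters $y$. The operation $\mathcal P^1_*$ lowers the number of letters $y$ by one. Hence the part of $\mathcal P^1_*\zeta$ with $p-1$ letters $y$ equals
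\[
\sum_{i=0}^{p-1}y^ixy^{p-1-i}\ne0.
\]
So no section of $H_*(\Omega\oM;\F_p)\to H_*(\Omega M;\F_p)$ commutes with the stable operation $\mathcal P^1_*$.
\end{proof}

\end{document}
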